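\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\od}{\odot}
\newcommand{\ot}{\otimes}
\newcommand{\vot}{\mathbin{\bar{\otimes}}}
\newcommand{\flip}{\chi}
\newcommand{\la}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\io}{\iota}
\newcommand{\vfi}{\varphi}
\newcommand{\vep}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\sde}{\delta}
\newcommand{\de}{\Delta}
\newcommand{\si}{\sigma}
\newcommand{\ah}{\hat{A}}
\newcommand{\deh}{\hat{\Delta}}
\newcommand{\psih}{\hat{\psi}}
\newcommand{\tde}{\tilde{\Delta}}
\newcommand{\tfi}{\tilde{\varphi}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\qed}{\ \hfill \rule{2mm}{2mm}}
\newenvironment{demo}{\medskip\noindent{\bf Proof :}\ \ }{\qed\bigskip\par}

\newtheorem{definition}{Definition}[section]
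\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{result}[definition]{Result}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\huge\bf The analytic structure of an algebraic quantum hypergroup}

\bigskip\bigskip

{\bf Claude. Autonomous unpublished manuscript}
\end{center}

\bigskip

\subsection*{Abstract}
An algebraic quantum hypergroup, in the sense of Delvaux and Van Daele, is like an algebraic
quantum group except that its comultiplication need not be multiplicative. We show that a
positive left integral forces the whole analytic structure known for algebraic quantum
groups. The right integral is positive, the scaling constant is 1, and the modular groups,
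the complex powers of the modular element and the polar decomposition of the antipode all
exist on the algebra itself. No positivity of the comultiplication is needed for this. When
the comultiplication is completely positive, we lift the hypergroup to a von Neumann algebra
with left and right Haar weights.

\section*{Introduction}

Delvaux and Van Daele defined algebraic quantum hypergroups in \cite{DVD}. They keep the
counit, the integral and the antipode of an algebraic quantum group \cite{VD}, but ask only
that the comultiplication be linear. Double coset spaces of compact open subgroups are the
motivating examples. A large part of the theory survives :
\begin{itemize}
\item Integrals are unique up to a scalar.
\item There are modular automorphisms, a modular element and a scaling constant.
\item There is a dual, which is again an algebraic quantum hypergroup.
\end{itemize}

For an algebraic quantum \emph{group} with a positive left integral, much more is known.
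Kustermans and Van Daele completed it to a C$^*$-algebraic quantum group and found a positive
right integral \cite{KVD}. Kustermans showed that the one-parameter groups and the unitary
antipode of the completion preserve the original algebra \cite{K}. De Commer and Van Daele
then gave an algebraic treatment, in which the modular data are diagonalized and the scaling
constant is shown to be 1 \cite{DCVD} (see also \cite{VD3}).

As far as we know, the corresponding questions for a $^*$-algebraic quantum hypergroup with a
positive left integral have been open since \cite{DVD} :
\begin{itemize}
\item Is there a positive right integral? Equivalently, does the dual have a positive left
integral?
\item Is the scaling constant trivial, and does the antipode have a polar decomposition?
\item Can the hypergroup be lifted to the operator algebra level?
\end{itemize}
In the compact theory of Chapovsky and Vainerman \cite{CV}, the scaling group is one of the
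axioms. The hypergroups of \cite{LVD} and \cite{DR} are built from an ambient quantum group
or an action of one. For recent work on the operator algebraic side, see also \cite{ASV}.

\medskip

We answer the first two questions affirmatively, without further assumptions (theorems
\ref{diag}, \ref{polar} and \ref{dual}). For the third, we prove that a lift with a
completely positive comultiplication and Haar weights exists exactly when the
comultiplication satisfies the obvious algebraic positivity condition (theorem \ref{lift}).

\medskip

Our starting point is the key computation in section 4 of \cite{K}. If an automorphism can be
moved into one leg of the comultiplication, then slicing with the counit expresses it by a
finite sum. In \cite{K} this is applied to one-parameter groups which already exist on a
C$^*$-algebra. For a hypergroup there may be no C$^*$-algebra (example \ref{hermite}), so we
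apply it to the integer powers of an automorphism $\al$. It shows that the products
$a\,\al^n(b)$ span a finite dimensional space.

One then has to remove the factor $a$. In \cite{DCVD}, finite dimensionality of the orbit is
obtained by writing $a \ot b$ as a sum of elements $\de(p)(1 \ot q)$, which is in general
impossible in a hypergroup. Our replacement is proposition \ref{finite}, a statement about
$^*$-algebras in which no comultiplication occurs. The use of even powers of $\al$ in its
proof, and the eigenvector argument for the scaling constant, come from \cite{DCVD}.

\medskip

Section 1 collects what we need from \cite{DVD}. Section 2 contains the finiteness result,
and section 3 uses it to diagonalize the modular data. The analytic objects are constructed
in section 4 and those of the dual in section 5. The last section contains the lift to von
Neumann algebras.

\bigskip

Some conventions. Algebras are complex and need not have a unit. The algebraic tensor product
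is written $\od$, the flip $\flip$, and the von Neumann algebraic tensor product $\vot$.
Inner products are linear in the first variable. An automorphism is not required to preserve
the $^*$-operation.

\section{Algebraic quantum hypergroups} \label{alg}

Let $A$ be a $^*$-algebra with a non-degenerate product and let $M(A)$ be its multiplier
algebra. Automorphisms and anti-automorphisms of $A$ extend to $M(A)$. A linear functional
$\om$ on $A$ is called faithful if the bilinear form $(a,b) \mapsto \om(ab)$ is
non-degenerate on both sides.

\begin{definition}
Consider a linear $^*$-preserving map $\de$ from $A$ into $M(A \od A)$ such that :
\begin{enumerate}
\item For all $a,b \in A$, the elements $\de(a)(1 \ot b)$ and $\de(a)(b \ot 1)$ belong to
$A \od A$.
\item For all $a,b,c \in A$,
$$(a \ot 1 \ot 1)\,(\de \od \io)(\de(b)(1 \ot c)) =
(\io \od \de)((a \ot 1)\de(b))\,(1 \ot 1 \ot c) .$$
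\item There is a homomorphism $\vep : A \to \C$ with
$(\vep \od \io)\de = (\io \od \vep)\de = \io$.
\item There is a faithful functional $\vfi$ with $(\io \od \vfi)\de(a) = \vfi(a)\,1$ for
$a \in A$.
\item There is an anti-automorphism $S$ of $A$ such that for all $a,b \in A$,
\begin{equation} \label{strong}
S\bigl((\io \od \vfi)(\de(a)(1 \ot b))\bigr) = (\io \od \vfi)((1 \ot a)\de(b)) .
\end{equation}
\end{enumerate}
Then $(A,\de)$ is called a $^*$-algebraic quantum hypergroup, with counit $\vep$, left
integral $\vfi$ and antipode $S$.
\end{definition}

The next two propositions are taken from \cite{DVD}. The statements about the $^*$-operation
in the first one follow by choosing self-adjoint integrals and taking adjoints in the
defining formulas.

\begin{proposition} \label{facts}
Every $^*$-algebraic quantum hypergroup has the following properties.
\begin{enumerate}
\item For every finite subset $F$ of $A$ there is a self-adjoint $e \in A$ with $ea = ae = a$
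for $a \in F$. We call $e$ a local unit for $F$.
\item Left and right integrals are unique up to a scalar, and $\psi = \vfi S$ is a faithful
right integral. The scaling constant $\mu$ is defined by $\vfi S^2 = \mu\,\vfi$.
\item We have $\vep S = \vep$, $\de S = \flip(S \od S)\de$ and $S(a^*) = S^{-1}(a)^*$ for
$a \in A$.
\item There is an invertible self-adjoint $\sde \in M(A)$ such that $S(\sde) = \sde^{-1}$,
$\vep(\sde) = 1$ and $\psi(a) = \vfi(a\sde)$ for $a \in A$.
\item There are automorphisms $\rho$ and $\rho'$ such that $\vfi(ab) = \vfi(b\rho(a))$ and
$\psi(ab) = \psi(b\rho'(a))$ for $a,b \in A$. They satisfy $\vfi\rho = \vfi$ and
$$\rho'(a) = \sde\rho(a)\sde^{-1} , \qquad \rho S \rho' = S , \qquad
\rho(\sde) = \rho'(\sde) = \mu^{-1}\sde .$$
\item The automorphisms $S^2$, $\rho$ and $\rho'$ commute, and each of them satisfies
$\al(a^*) = \al^{-1}(a)^*$.
\item We have $\de\rho = (S^2 \od \rho)\de$, \ $\de\rho' = (\rho' \od S^{-2})\de$ \ and \
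$\de S^2 = (\rho \od \rho'^{-1})\de$.
\end{enumerate}
\end{proposition}

For $a \in A$, put $\hat{a} = \vfi(\,\cdot\,a)$. The space $\ah$ of these functionals contains
all $\vfi(b\,\cdot\,)$ and all $\vfi(b\,\cdot\,a)$.

\begin{proposition} \label{factsdual}
The formulas
$$(\om\om')(x) = (\om \od \om')\de(x) , \qquad \om^*(x) = \overline{\om(S(x)^*)} , \qquad
\deh(\om)(x \ot y) = \om(xy)$$
turn $(\ah,\deh)$ into a $^*$-algebraic quantum hypergroup. Its counit and antipode are given
by $\hat{\vep}(\hat{a}) = \vfi(a)$ and $\hat{S}(\om) = \om S$, and
$\psih(\hat{a}) = \vep(a)$ defines a right integral.
\end{proposition}

Equation (\ref{strong}) shows that $\om\hat{a}$ is the transform of
$(\om S^{-1} \od \io)\de(a)$. Applying the counit gives
\begin{equation} \label{pair}
\psih(\om\,\hat{a}) = \om(S^{-1}(a)) \qquad \text{for } \om \in \ah ,\ a \in A .
\end{equation}

Suppose now that $\vfi$ is positive. By faithfulness and the Cauchy--Schwarz inequality,
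$\lan a,b \ran = \vfi(b^*a)$ is an inner product on $A$. Taking $\om = \hat{a}^*$ in
(\ref{pair}), we get the Plancherel formula
\begin{equation} \label{planch}
\psih(\hat{a}^*\hat{a}) = \vfi(a^*a) .
\end{equation}

\section{Locally finite automorphisms}

This section contains the main new ingredient. It is convenient to name the properties
involved.

\begin{definition}
\begin{enumerate}
\item A linear bijection $\al$ of a vector space is locally finite if
$\spn\{\al^n(v) \mid n \in \Z\}$ is finite dimensional for every vector $v$.
\item An automorphism $\al$ of a $^*$-algebra is hermitian if $\al(b^*) = \al^{-1}(b)^*$ for
all $b$.
\item A $^*$-algebra is proper if $b^*b = 0$ implies $b = 0$.
\end{enumerate}
\end{definition}

Products of commuting locally finite bijections are locally finite, and $\al$ is locally
finite as soon as $\al^2$ is. Products of commuting hermitian automorphisms are hermitian.

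\medskip

We fix a $^*$-algebra $B$ and a hermitian automorphism $\al$ of $B$ such that
\begin{equation} \label{rank}
\spn\{\,a\,\al^n(b) \mid n \in \Z\,\} \ \text{ is finite dimensional for all } a,b \in B .
\end{equation}
By taking adjoints, we see that $\spn\{\al^n(a)\,b \mid n \in \Z\}$ is finite dimensional as
well. Let $B_f$ be the set of elements whose $\al$-orbit spans a finite dimensional space.

\begin{lemma} \label{far}
Consider $a,b \in B$. Then $a\,\al^n(b)$ belongs to $B_f$ whenever $|n|$ is large enough.
\end{lemma}
\begin{demo}
Make $B$ into a module over $\C[t,t^{-1}]$ by letting $t$ act as $\al$. Then $B_f$ is the
torsion submodule, so $B/B_f$ is torsion free.

Let $E$ and $F$ be the images in $B/B_f$ of $\spn\{a\,\al^n(b) \mid n \in \Z\}$ and
$\spn\{\al^n(a)\,b \mid n \in \Z\}$. Both are finite dimensional. The submodule generated by
$E + F$ is finitely generated and torsion free over a principal ideal domain, so we can
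identify it with $\C[t,t^{-1}]^d$ for some $d$. There is a number $m$ such that all exponents
occurring in elements of $E + F$ lie in $[-m,m]$. Hence $E \cap t^nF = 0$ when $|n| > 2m$.

Because $a\,\al^n(b) = \al^n(\al^{-n}(a)\,b)$, the class of $a\,\al^n(b)$ lies in
$E \cap t^nF$. So this class vanishes when $|n| > 2m$.
\end{demo}

\begin{proposition} \label{finite}
If $B$ is proper, then $\al$ is locally finite.
\end{proposition}
\begin{demo}
Choose $b \in B$. By the lemma, there is an integer $n$ such that
$b^*\al^{2n}(b) \in B_f$. Put $c = \al^n(b)$. Then
$$c^*c = \al^{-n}(b^*)\,\al^n(b) = \al^{-n}\bigl(b^*\al^{2n}(b)\bigr) \in B_f .$$
So $c^*c$ lies in a finite dimensional subspace $V$ with $\al(V) = V$. Define
$$D = \spn\{\,\al^k(c) \mid k \in \Z\,\} \qquad \text{and} \qquad
D_0 = \{\,d \in D \mid dV = 0\,\} .$$
For each of the finitely many vectors $v$ in a basis of $V$, the map $d \mapsto dv$ has finite
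rank on $D$. Therefore $D_0$ has finite codimension in $D$. Moreover $\al(D_0) = D_0$.

Take $d \in D_0$. Then $(cd^*)^*(cd^*) = d\,c^*c\,d^* = 0$, so $cd^* = 0$ and $dc^* = 0$. The
same applies to every $\al^k(d)$, which gives
$$d\,\al^k(c)^* = \al^{-k}\bigl(\al^k(d)\,c^*\bigr) = 0 \qquad \text{for } k \in \Z .$$
Since $d$ is a linear combination of the elements $\al^k(c)$, we get $dd^* = 0$. So $d = 0$.

Hence $D$ is finite dimensional, and it contains the orbit of $b$.
\end{demo}

\begin{remark} \rm
Consider the shift on the algebra of finitely supported functions on $\Z$. It satisfies
(\ref{rank}) and is not locally finite. For the usual involution it is not hermitian. For the
involution $f^*(n) = \overline{f(-n)}$ it is hermitian, but the algebra is not proper. So
both hypotheses are needed.
\end{remark}

We now bring in the comultiplication, by means of the computation from \cite{K}.

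\begin{corollary} \label{kappa}
Consider a $^*$-algebraic quantum hypergroup $(A,\de)$ with $A$ proper. Then $S^{-2}\rho$ and
$S^2\rho'$ are locally finite.
\end{corollary}
\begin{demo}
Put $\al = S^{-2}\rho$. By proposition \ref{facts}, $\al$ is hermitian and
$\de\al = (\io \od \al)\de$. Take $a,b \in A$ and write
$(a \ot 1)\de(b) = \sum_{k=1}^m p_k \ot q_k$. For every $n \in \Z$,
$$(a \ot 1)\de(\al^n(b)) = \sum_{k=1}^m p_k \ot \al^n(q_k) .$$
Applying $\io \od \vep$, we find that
$a\,\al^n(b) = \sum_{k=1}^m \vep(\al^n(q_k))\,p_k$. So (\ref{rank}) holds, and proposition
\ref{finite} applies.

For $\be = S^2\rho'$ we have $\de\be = (\be \od \io)\de$, and we argue in the same way with
$(1 \ot a)\de(b)$ and $\vep \od \io$.
\end{demo}

\section{Diagonalizing the modular data}

From now on, $(A,\de)$ is a $^*$-algebraic quantum hypergroup with a positive left integral
$\vfi$. The algebra $A$ is proper, and so is $\ah$ by (\ref{planch}). We can therefore use
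corollary \ref{kappa} twice.

Define linear bijections $D_l$ and $D_r$ of $A$ by $D_l(a) = \sde a$ and $D_r(a) = a\sde$.
Let $\hat{\rho}'$ be the modular automorphism of $\psih$.

\begin{lemma} \label{dualrho}
For every $a \in A$,
$$\hat{\rho}'(\hat{a}) = (S^2(a)\,\sde^{-1})^{\wedge} , \qquad
\hat{S}^2(\hat{a}) = \mu\,(S^{-2}(a))^{\wedge} , \qquad
\hat{S}^2\hat{\rho}'(\hat{a}) = \mu\,(a\,\sde^{-1})^{\wedge} .$$
\end{lemma}
\begin{demo}
For $y \in A$ we have $\vfi(\sde S(y)) = \vfi(S(y\sde^{-1})) = \vfi(y)$. Take $b \in A$ and
use this for $y = S^{-1}(b)\,a$. By (\ref{pair}),
$$\psih(\hat{a}\,\hat{b}) = \vfi(S^{-1}(b)\,a) = \vfi(\sde\,S(a)\,b)
= \hat{b}\bigl(S^{-1}(S^2(a)\sde^{-1})\bigr)
= \psih\bigl(\hat{b}\,(S^2(a)\sde^{-1})^{\wedge}\bigr) .$$
This is the first formula. The second follows from
$\vfi(S^2(x)\,a) = \mu\,\vfi(x\,S^{-2}(a))$, and the third from the first two.
\end{demo}

\begin{result}
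The maps $D_l$ and $D_r$ are locally finite.
\end{result}
\begin{demo}
Corollary \ref{kappa}, applied to $(\ah,\deh)$, says that $\hat{S}^2\hat{\rho}'$ is locally
finite. By the lemma, so is $D_r$. For $D_l$, use that $\sde^na = (a^*\sde^n)^*$.
\end{demo}

\begin{proposition} \label{mu}
The scaling constant $\mu$ is equal to 1.
\end{proposition}
\begin{demo}
The map $D_l$ is symmetric for $\lan\,\cdot\,,\cdot\,\ran$ and locally finite. So there are
a non-zero $a \in A$ and a non-zero real number $l$ with $\sde a = l\,a$. Then
$\sde\rho(a) = \mu\,\rho(\sde a) = \mu l\,\rho(a)$, and hence
$$\mu l\,\lan \rho(a),a \ran = \lan \sde\rho(a),a \ran = \lan \rho(a),\sde a \ran
= l\,\lan \rho(a),a \ran .$$
Since $\lan \rho(a),a \ran = \vfi(aa^*) > 0$, we get $\mu = 1$.
\end{demo}

In particular, $\rho$ and $\rho'$ fix $\sde$, and $\vfi(\sde a) = \vfi(a\sde)$ for $a \in A$.

\begin{theorem} \label{diag}
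The algebra $A$ is spanned by common eigenvectors of $S^2$, $\rho$, $\rho'$, $D_l$ and $D_r$.
All eigenvalues of these five maps are strictly positive.
\end{theorem}
\begin{demo}
The five maps commute, because $S^2$, $\rho$ and $\rho'$ fix $\sde$. From
$\rho' = D_lD_r^{-1}\rho$ we get
$$S^4 = (S^2\rho')\,(S^{-2}\rho)^{-1}\,D_l^{-1}D_r .$$
So $S^4$ is locally finite. Then so are $S^2$, $\rho = S^2(S^{-2}\rho)$ and $\rho'$.

A hermitian automorphism $\al$ with $\vfi\al = \vfi$ is symmetric, since
$\vfi(b^*\al(a)) = \vfi(\al(b)^*a)$. This covers $S^2$ and $\rho$. The map $D_l$ is symmetric,
and so is $D_r$ because $\vfi(b^*a\sde) = \vfi(\sde b^*a)$. Hence $\rho'$ is symmetric too.

Every element of $A$ therefore lies in a finite dimensional subspace on which the five maps
are commuting invertible self-adjoint operators. This proves the first statement, with
non-zero real eigenvalues. Those of $\rho$ are positive because
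$\lan \rho(a),a \ran = \vfi(aa^*)$.

\medskip

Consider any non-zero $a \in A$ and non-zero real numbers $s$, $r$ such that $S^2(a) = s\,a$
and $a\sde = r\,a$. Then $S(a^*) = S^{-1}(a)^* = s^{-1}S(a)^*$, so
$$r\,\vfi(a^*a) = \vfi(a^*a\,\sde) = \vfi(S(a^*a)) = s^{-1}\,\vfi(S(a)\,S(a)^*) .$$
Thus $r$ and $s$ have the same sign. \ \ \ (*)

Now $b = a^*a$ is non-zero and satisfies $S^2(b) = b$ and $b\sde = r\,b$. Applying (*) to $b$
gives $r > 0$, and applying it to $a$ then gives $s > 0$.

So the eigenvalues of $S^2$ and $D_r$ are positive. Taking adjoints shows that $D_l$ has the
same eigenvalues as $D_r$, and $\rho' = D_lD_r^{-1}\rho$ settles the last case.
\end{demo}

\begin{corollary}
The right integral $\psi = \vfi S$ is positive.
\end{corollary}

Indeed, $\psi(a^*a) = \lan D_r(a),a \ran$, and $D_r$ is symmetric and diagonalizable with
positive eigenvalues.

\medskip

Although $\de$ is not multiplicative, it does respect multiplication by $\sde$.

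\begin{result} \label{grouplike}
For every $x \in A$, we have $\de(\sde x) = (\sde \ot \sde)\de(x)$.
\end{result}
\begin{demo}
By lemma \ref{dualrho} and proposition \ref{mu}, the inverse of the automorphism
$\hat{S}^2\hat{\rho}'$ sends $\om \in \ah$ to $\om(\sde\,\cdot\,)$. Its multiplicativity says
that
$$(\om \od \om')\de(\sde x) = (\om \od \om')((\sde \ot \sde)\de(x))
\qquad \text{for } \om,\om' \in \ah .$$
These functionals separate the points of $M(A \od A)$, because $\vfi \od \vfi$ is faithful.
\end{demo}

\section{The analytic structure of an algebraic quantum hypergroup}

Let $\al$ be a linear map which is diagonalizable with strictly positive eigenvalues. For
$z \in \C$, define $\al^z$ to be multiplication by $\lambda^z$ on the eigenspace of $\lambda$.
This operation respects inverses, tensor products and products of commuting maps of this
kind. If $\be$ is a second such map, then a look at eigenvectors shows that
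\begin{equation} \label{inter}
T\al = \be T \quad \Longrightarrow \quad T\al^z = \be^zT
\end{equation}
for every linear map $T$. For an antilinear $T$, the conclusion is
$T\al^z = \be^{\overline{z}}T$.

\begin{definition}
For $z \in \C$, we define $\si_z = \rho^{iz}$, $\si'_z = (\rho')^{iz}$ and
$\tau_z = (S^2)^{iz}$. We call $\si$ and $\si'$ the modular groups and $\tau$ the scaling
group.
\end{definition}

\begin{proposition}
Let $\al$ be one of $\si$, $\si'$ and $\tau$. Consider $y,z \in \C$ and $a \in A$. Then :
\begin{enumerate}
\item $\al_z$ is an automorphism of $A$ and $\al_{y+z} = \al_y\,\al_z$.
\item $\al_z(a)^* = \al_{\overline{z}}(a^*)$ and $\vfi\,\al_z = \vfi$.
\item The function $z \mapsto \al_z(a)$ is analytic with values in a finite dimensional
subspace.
\end{enumerate}
The three groups commute, and $\si_{-i} = \rho$, $\si'_{-i} = \rho'$, $\tau_{-i} = S^2$.
\end{proposition}
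\begin{demo}
Apply (\ref{inter}) to the multiplication map $A \od A \to A$, to the $^*$-operation and to
$\vfi$. The other statements are clear on common eigenvectors.
\end{demo}

So these are analytic one-parameter groups in the sense of section 2 of \cite{K}. It is
proved there that such a group is determined by its value at $i$. That proof does not use
the comultiplication, so $\si$, $\si'$ and $\tau$ are unique.

\begin{proposition}
For every $z \in \C$, there is an element $\sde^z \in M(A)$ such that $\sde^za = D_l^z(a)$
and $a\,\sde^z = D_r^z(a)$ for $a \in A$. For $y,z \in \C$ and $a \in A$, we have :
\begin{enumerate}
\item $\sde^1 = \sde$, \ $\sde^{y+z} = \sde^y\sde^z$ \ and \
$(\sde^z)^* = \sde^{\overline{z}}$.
\item $\si_y(\sde^z) = \si'_y(\sde^z) = \tau_y(\sde^z) = \sde^z$, \ $S(\sde^z) = \sde^{-z}$ \
and \ $\vep(\sde^z) = 1$.
\item $\vfi(\sde^za) = \vfi(a\,\sde^z)$ \ and \ $\si'_z(a) = \sde^{iz}\,\si_z(a)\,\sde^{-iz}$.
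\end{enumerate}
\end{proposition}
\begin{demo}
Take $a,b \in A$ with $a\sde = r\,a$ and $\sde b = l\,b$. Then $r\,ab = l\,ab$, so $r = l$ or
$ab = 0$. In both cases $D_r^z(a)\,b = a\,D_l^z(b)$. By linearity, $(D_l^z,D_r^z)$ is a
multiplier.

The listed properties follow by (\ref{inter}) from the identities
$D_l(a)^* = D_r(a^*)$, $SD_l = D_r^{-1}S$, $\vep D_l = \vep$, $\vfi D_lD_r^{-1} = \vfi$ and
$\rho' = D_lD_r^{-1}\rho$, together with the fact that the five maps of theorem \ref{diag}
commute.
\end{demo}

Next come the relations with the comultiplication.

\begin{proposition} \label{comult}
Consider $z \in \C$ and $a \in A$. Then $\de(\sde^za) = (\sde^z \ot \sde^z)\de(a)$, and
\begin{align*}
\de\tau_z &= (\tau_z \od \tau_z)\de , & \de\si_z &= (\tau_z \od \si_z)\de , \\
\de\si'_z &= (\si'_z \od \tau_{-z})\de , & \de\tau_z &= (\si_z \od \si'_{-z})\de .
\end{align*}
\end{proposition}
\begin{demo}
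Define $T : A \od A \to A \od A$ by $T(a \ot b) = \de(a)(1 \ot b)$. Result \ref{grouplike}
says that $T(D_l \od \io) = (D_l \od D_l)T$. Proposition \ref{facts} gives
\begin{align*}
T(S^2 \od S^2) &= (S^2 \od S^2)T , & T(\rho \od \rho) &= (S^2 \od \rho)T , \\
T(\rho' \od S^{-2}) &= (\rho' \od S^{-2})T , &
T(S^2 \od \rho'^{-1}) &= (\rho \od \rho'^{-1})T .
\end{align*}
Apply (\ref{inter}) to these five identities and use the non-degeneracy of the product.
\end{demo}

We arrive at the polar decomposition of the antipode.

\begin{theorem} \label{polar}
The map $R = S\,\tau_{i/2}$ is a $^*$-anti-automorphism of $A$ which commutes with $\tau$.
We have $R^2 = \io$ and $S = R\,\tau_{-i/2}$. Moreover, for every $z \in \C$,
$$\de R = \flip(R \od R)\de , \qquad \vfi R = \psi , \qquad R(\sde^z) = \sde^{-z} , \qquad
\si'_z = R\,\si_{-z}\,R .$$
\end{theorem}
\begin{demo}
By (\ref{inter}), $S$ commutes with $\tau$. So $R$ is an anti-automorphism which commutes
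with $\tau$, and $R^2 = S^2\tau_i = \io$. It follows that $R = R^{-1} = S^{-1}\tau_{-i/2}$.
For $a \in A$, this gives
$$R(a^*) = S\bigl(\tau_{-i/2}(a)^*\bigr) = \bigl(S^{-1}\tau_{-i/2}(a)\bigr)^* = R(a)^* .$$
The first three displayed formulas follow from the corresponding ones for $S$ and $\tau$. For
the last one, apply (\ref{inter}) to $S\rho' = \rho^{-1}S$ and use that $\tau$ commutes with
$\si$ and $\si'$.
\end{demo}

\section{The analytic structure of the dual}

The Plancherel formula provides a positive \emph{right} integral on $\ah$. The unitary
antipode $R$ turns it into a left one.

\begin{theorem} \label{dual}
The dual $(\ah,\deh)$ has a positive left integral. So the class of $^*$-algebraic quantum
hypergroups with a positive left integral is closed under duality.
\end{theorem}
\begin{demo}
For $a,x \in A$, we have $\vfi(R(x)\,a) = \psi(R(a)\,x) = \vfi(\sde R(a)\,x)$. So
$\om \mapsto \om R$ is an involutive linear map $\hat{R}$ from $\ah$ to $\ah$.

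It is anti-multiplicative because $\de R = \flip(R \od R)\de$. It preserves the
$^*$-operation because $R$ commutes with $S$ and with the $^*$-operation of $A$. Since $R$ is
anti-multiplicative, $\deh\hat{R} = \flip(\hat{R} \od \hat{R})\deh$.

Therefore $\psih\hat{R}$ is a left integral, and it is positive by (\ref{planch}).
\end{demo}

All results of the previous section now apply to $(\ah,\deh)$. We mark the resulting objects
with a hat. They are given by the same formulas as in section 5 of \cite{K}.

\begin{proposition}
Consider $\om \in \ah$, $x \in A$ and $z \in \C$. The unitary antipode of the dual is
$\om \mapsto \om R$, and
$$\hat{\tau}_z(\om) = \om\tau_z , \qquad
\hat{\si}'_z(\om)(x) = \om(\sde^{-iz}\,\tau_{-z}(x)) , \qquad
\hat{\si}_z(\om)(x) = \om(\tau_z(x)\,\sde^{-iz}) .$$
\end{proposition}
\begin{demo}
Write $\om = \hat{a}$. Lemma \ref{dualrho} and (\ref{inter}) give
$\hat{\tau}_z(\hat{a}) = (\tau_{-z}(a))^{\wedge}$ and
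$\hat{\si}'_z(\hat{a}) = (\tau_z(a)\,\sde^{-iz})^{\wedge}$. The first two formulas follow,
because $\vfi\tau_z = \vfi$ and $\vfi(y\,\sde^{-iz}) = \vfi(\sde^{-iz}y)$ for $y \in A$.

Hence $\hat{S}\hat{\tau}_{i/2}(\om) = \om R$. The last formula follows from
$\hat{\si}_z = \hat{R}\,\hat{\si}'_{-z}\,\hat{R}$.
\end{demo}

\section{The lift to a von Neumann algebra}

Let $H$ be the completion of $A$ for the inner product $\lan\,\cdot\,,\cdot\,\ran$, and let
$\la : A \to H$ be the inclusion. We give $A \od A$ the inner product
$\lan x,y \ran = (\vfi \od \vfi)(y^*x)$ and view it as a dense subspace of $H \ot H$.

The next example, the usual generalized translation for orthogonal polynomials, shows that
$A$ need not act on $H$ by bounded operators.

\begin{example} \label{hermite} \rm
Let $A = \C[X]$ with $X^* = X$, let $\vfi$ be integration against the standard Gaussian
measure, and let $h_0 = 1,h_1,h_2,\ldots$ be the orthonormal Hermite polynomials. Choose a
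real number $x_0$ which is not a zero of any $h_n$. Put
$$\de(h_n) = h_n(x_0)^{-1}\,h_n \ot h_n , \qquad \vep(a) = a(x_0) , \qquad S = \io .$$
For $a = h_n$ and $b = h_m$, both sides of (\ref{strong}) equal $h_n(x_0)^{-1}h_n$ if $n = m$
and vanish otherwise. The other axioms are immediate. So $(A,\de)$ is a $^*$-algebraic
quantum hypergroup with a positive integral, but multiplication by $X$ is unbounded on $H$.
\end{example}

The missing hypothesis is the following one. It is automatic if $\de$ is multiplicative.

\begin{definition} \label{cp}
We call $\de$ completely positive if
$$\sum_{j,k=1}^n \lan \de(a_j^*a_k)\,x_k , x_j \ran \geq 0$$
for all $a_1,\ldots\!,a_n \in A$ and $x_1,\ldots\!,x_n \in A \od A$.
\end{definition}

It is clearly necessary for $\de$ to have a completely positive extension acting on
$H \ot H$. We assume it for the rest of the paper and show that it is sufficient. The
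operators $W$ and $I$ below are modelled on those of \cite{KVD}.

\medskip

For $x,y \in A \od A$, define $\om_{x,y}(c) = \lan \de(c)\,x , y \ran$ for $c \in A$. For
elementary tensors $x$ and $y$, this is the product in $\ah$ of two functionals of the form
$\vfi(b^*\,\cdot\,a)$. Since $\hat{\vep}$ is multiplicative and
$\hat{\vep}(\vfi(b^*\,\cdot\,a)) = \lan a,b \ran$, we get
\begin{equation} \label{unital}
\om_{x,y} \in \ah \qquad \text{and} \qquad \hat{\vep}(\om_{x,y}) = \lan x,y \ran .
\end{equation}

\begin{lemma}
There is a contraction $W$ on $H \ot H$ such that
$W^*(b \ot a) = \de(a)(b \ot 1)$ for $a,b \in A$.
\end{lemma}
\begin{demo}
Take $a_1,\ldots\!,a_n \in A$ and $x_1,\ldots\!,x_n \in A \od A$, and put
$y = \sum_k \de(a_k)x_k$. Write $\om_{y,y} = \hat{d}$ and let $e$ be a local unit for $d$ and
the $a_k$. By (\ref{unital}), $\om_{y,y}(e^2) = \vfi(d) = \|y\|^2$. Apply definition \ref{cp}
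to the two families enlarged by $a_0 = e$ and $x_0 = -y$. This gives the Schwarz inequality
$$\Bigl\|\sum_{k=1}^n \de(a_k)\,x_k\Bigr\|^2 \leq
\sum_{j,k=1}^n \lan \de(a_j^*a_k)\,x_k , x_j \ran .$$

Now take $b_1,\ldots\!,b_n \in A$ and put $x_k = b_k \ot f$, where $f$ is a local unit for the
second legs of all $\de(a_k)(b_k \ot 1)$ and $\de(a_j^*a_k)(b_k \ot 1)$. By left invariance,
the inequality becomes
$$\Bigl\|\sum_{k=1}^n \de(a_k)(b_k \ot 1)\Bigr\|^2 \leq
\sum_{j,k=1}^n \vfi(b_j^*b_k)\,\vfi(a_j^*a_k) = \Bigl\|\sum_{k=1}^n b_k \ot a_k\Bigr\|^2 .$$
\end{demo}

\begin{result}
There is a non-degenerate $^*$-representation $\pi$ of $A$ by bounded operators on $H$ such
that $\pi(a)\la(b) = \la(ab)$ for $a,b \in A$.
\end{result}
\begin{demo}
Take $a,c \in A$ and put $\om = \lan\,\cdot\;\la(a),\la(c) \ran \in B(H)_*$. Then
\begin{equation} \label{slice}
(\io \ot \om)(W^*)\,\la(b) = \la(yb) , \qquad \text{where } \
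y = (\io \od \vfi)((1 \ot c^*)\de(a)) .
\end{equation}
So left multiplication by $y$ is bounded, and it suffices to show that these elements span
$A$.

Suppose that a linear functional $f$ vanishes on all of them. Replacing $c^*$ by a product
and using the faithfulness of $\vfi$, we get $(f \od \io)((1 \ot b)\de(a)) = 0$ for all
$a,b \in A$. Applying $\vep$ gives $\vep(b)f(a) = 0$, so $f = 0$.
\end{demo}

We put $M = \pi(A)''$. The slices in (\ref{slice}) show that $W \in M \vot B(H)$.

Because $\lan a^*,b \ran = \lan \rho(b^*),a \ran$, the involution of $A$ is closable on $H$.
Hence $A$ is a left Hilbert algebra. By the standard theory \cite{Tak}, there is a normal
semifinite faithful weight $\tfi$ on $M$ with $\tfi(\pi(a)) = \vfi(a)$, whose GNS map
$\tilde{\la}$ takes values in $H$ and satisfies $\tilde{\la}(\pi(a)) = \la(a)$.

The modular operator $\nabla$ extends $\rho$, and $A$ is spanned by eigenvectors of $\rho$.
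So for $a \in A$ and $t \in \R$,
$$\nabla^{it}\la(a) = \la(\si_t(a)) \qquad \text{and} \qquad
J\la(a) = \la(\si_{i/2}(a)^*) .$$
We will also use the standard identity $X J\tilde{\la}(Y) = JYJ\,\tilde{\la}(X)$ for $X,Y$ in
the domain of $\tilde{\la}$.

\medskip

By the existence of local units, each $\om \in \ah$ has the form $\vfi(b^*\,\cdot\,a)$. So it
extends uniquely to a normal functional on $M$, which we also denote by $\om$, and
$\om(1) = \hat{\vep}(\om)$. In this way $\ah$ becomes a norm dense subspace of $M_*$.

\begin{proposition}
There is a unique normal unital completely positive map $\tde : M \to M \vot M$ such that
$\tde(\pi(a))\,x = \de(a)\,x$ for $a \in A$ and $x \in A \od A$. It is injective, and
$(\tde \ot \io)\tde = (\io \ot \tde)\tde$.
\end{proposition}
\begin{demo}
By definition \ref{cp} and the Kaplansky density theorem,
$$\sum_{j,k=1}^n \om_{x_k,x_j}(X_j^*X_k) \geq 0 \hspace{1.5cm} \text{(*)}$$
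for all $X_k \in M$ and $x_k \in A \od A$. In particular $\om_{x,x}$ is positive on $M$, and
its norm is $\|x\|^2$ by (\ref{unital}).

So for $X \in M$, the sesquilinear form $(x,y) \mapsto \om_{x,y}(X)$ is bounded. Let
$\tde(X)$ be the corresponding operator on $H \ot H$. The map $\tde$ is unital, it is
completely positive by (*), and it is normal because the functionals $\om_{x,y}$ are.

For $a,b \in A$, we have $\tde(\pi(a))(1 \ot \pi(b)) = (\pi \od \pi)(\de(a)(1 \ot b))$.
Letting $\pi(b)$ tend strongly to 1, we get $\tde(\pi(a)) \in M \vot M$. By normality,
$\tde(M) \subseteq M \vot M$, and $\tde$ is unique.

Finally $(\om \ot \om')\tde = \om\om'$ for $\om,\om' \in \ah$. So coassociativity follows from
the associativity of $\ah$, and injectivity from $\ah\ah = \ah$.
\end{demo}

The results of section 4 enter in the next two proofs.

\begin{result}
There are a continuous one-parameter group $\tilde{\tau}$ of $^*$-automorphisms of $M$ and an
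involutive $^*$-anti-automorphism $\tilde{R}$ of $M$ such that
$\tilde{\tau}_t\,\pi = \pi\,\tau_t$ and $\tilde{R}\,\pi = \pi R$.
\end{result}
\begin{demo}
Since $\vfi\tau_t = \vfi$, the maps $\la(a) \mapsto \la(\tau_t(a))$ define a strongly
continuous unitary group. It implements $\tilde{\tau}$.

Define the antilinear map $I$ by $I\la(a) = \la(R(a)^*\,\sde^{1/2})$. By theorem \ref{polar},
we have $I^2 = 1$ and
$$\|I\la(a)\|^2 = \vfi(\sde^{1/2}R(a^*a)\,\sde^{1/2}) = \psi(R(a^*a)) = \vfi(a^*a) .$$
So $I$ extends to an anti-unitary. Because $I\pi(a) = \pi(R(a)^*)\,I$, we can put
$\tilde{R}(X) = IX^*I$.
\end{demo}

\begin{proposition}
Consider $\om \in M_*^+$ and $X \in M^+$ with $\tfi(X) < \infty$. Then
$$\tfi\bigl((\om \ot \io)\tde(X)\bigr) = \om(1)\,\tfi(X) .$$
\end{proposition}
\begin{demo}
Put $Y = X^{1/2}$ and $v = J\tilde{\la}(Y)$, so that $\|v\|^2 = \tfi(X)$. Let $\om_v$ be the
vector functional of $v$.

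For $b \in A$, define $\theta_b = \vfi(\,\cdot\;\si_{-i/2}(b)) \in \ah \subseteq M_*$. If
$b = c^*d$, then $\theta_b = \lan\,\cdot\;J\la(c),J\la(d) \ran$. Since
$YJ\la(c) = J\pi(c)\,v$, it follows that
\begin{equation} \label{sym}
\theta_b(X) = \om_v(\pi(b))
\end{equation}
for such $b$, and hence for all $b \in A$.

Take $\eta \in \ah$ and $a,b \in A$, and put $b' = (\eta R \od \io)\de(b) \in A$. We use
(\ref{strong}), then proposition \ref{comult} together with $S^{-1}\tau_{-i/2} = R$ :
\begin{align*}
\theta_b\bigl((\eta \od \io)\de(a)\bigr)
&= \eta\bigl((\io \od \vfi)(\de(a)(1 \ot \si_{-i/2}(b)))\bigr) \\
&= \eta S^{-1}\bigl((\io \od \vfi)((1 \ot a)\de(\si_{-i/2}(b)))\bigr) \\
&= \vfi(a\,\si_{-i/2}(b')) = \theta_{b'}(a) .
\end{align*}
So the normal functionals $(\eta \ot \theta_b)\tde$ and $\theta_{b'}$ are equal. Evaluating in
$X$ and using (\ref{sym}), we get
\begin{equation} \label{kms}
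\theta_b\bigl((\eta \ot \io)\tde(X)\bigr) = (\eta\tilde{R} \ot \om_v)\tde(\pi(b)) .
\end{equation}
Both sides are norm continuous in $\eta$, so (\ref{kms}) holds for $\eta = \om$.

\medskip

Let $A^\rho$ be the $^*$-algebra of $\rho$-invariant elements. If $e$ is a local unit for
finitely many eigenvectors of $\rho$, then the component of $e$ in $A^\rho$ acts as a unit on
them as well. So $\pi(A^\rho)$ is non-degenerate. By the Kaplansky density theorem, there is a
net $(e_\lambda)$ of self-adjoint elements of $A^\rho$ such that the $\pi(e_\lambda)$ are
contractions converging strongly to 1.

Put $Z = (\om \ot \io)\tde(X)$. Since $J\la(e_\lambda) = \la(e_\lambda)$, we have
$$\theta_{e_\lambda^2}(Z) = \|Z^{1/2}J\la(e_\lambda)\|^2
= \tfi(\pi(e_\lambda)\,Z\,\pi(e_\lambda)) .$$
If $\tfi(Z)$ is finite, this equals $\|J\pi(e_\lambda)J\,\tilde{\la}(Z^{1/2})\|^2$. So it is
at most $\tfi(Z)$ in all cases, and it converges to $\tfi(Z)$ by lower semicontinuity.

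Now take $b = e_\lambda^2$ in (\ref{kms}). The right hand side converges to
$\om(1)\,\|v\|^2$, because $\tde$ is normal and unital. Hence
$\tfi(Z) = \om(1)\,\tfi(X)$.
\end{demo}

This is left invariance in the sense of Kustermans and Vaes \cite{KV}. We can now collect
everything.

\begin{theorem} \label{lift}
Consider a $^*$-algebraic quantum hypergroup $(A,\de)$ with a positive left integral $\vfi$.
Then $\de$ is completely positive if and only if $A$ acts on $H$ by bounded operators and
$\de$ extends to a normal unital completely positive map $\tde : M \to M \vot M$. In that
case :
\begin{enumerate}
\item $\tde$ is injective and coassociative.
\item $\tfi$ and $\tfi\tilde{R}$ are normal semifinite faithful weights which extend $\vfi$
and $\psi$. The first is left invariant and the second is right invariant.
\item The mod\-u\-lar group of $\tfi$ extends $(\si_t)_{t \in \R}$, and its modular operator is
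diagonalizable. Moreover $\tfi\,\tilde{\tau}_t = \tfi$ and
$$\tde\tilde{\tau}_t = (\tilde{\tau}_t \ot \tilde{\tau}_t)\tde , \qquad
\tde\tilde{R} = \flip(\tilde{R} \ot \tilde{R})\tde .$$
\item The closed operator $\tilde{S} = \tilde{R}\,\tilde{\tau}_{-i/2}$ extends $S$. For every
$\om \in B(H)_*$, the element $(\io \ot \om)(W)$ lies in its domain and
$\tilde{S}((\io \ot \om)(W)) = (\io \ot \om)(W^*)$.
\end{enumerate}
\end{theorem}
\begin{demo}
The equivalence and the first item were proved above. The relations of the third item hold on
$\pi(A)$ by section 4 and extend by normality. The equality $\tfi\,\tilde{\tau}_t = \tfi$
holds because $\tau_t$ is an automorphism of the left Hilbert algebra $A$. The right
invariance of $\tfi\tilde{R}$ follows from the left invariance of $\tfi$ and the formula for
$\tde\tilde{R}$.

The space $\pi(A)$ is spanned by eigenvectors of $\tilde{\tau}$, so $\tilde{S}\pi = \pi S$.
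For $\om = \lan\,\cdot\;\la(a),\la(c) \ran$, equation (\ref{slice}) and its adjoint give
\begin{align*}
(\io \ot \om)(W^*) &= \pi\bigl((\io \od \vfi)((1 \ot c^*)\de(a))\bigr) , \\
(\io \ot \om)(W) &= \pi\bigl((\io \od \vfi)(\de(c^*)(1 \ot a))\bigr) .
\end{align*}
For such $\om$, the last claim is therefore (\ref{strong}). These functionals span a dense
subspace of $B(H)_*$ and $\tilde{S}$ is closed, so the claim holds for all $\om$.
\end{demo}

\begin{remark} \rm
The formula preceding (\ref{pair}) and the Plancherel formula identify the GNS representation
of $\psih$ with $\om \mapsto (\om S^{-1} \ot \io)(W^*)$. So $\ah$ also acts on $H$ by bounded
operators. We do not claim that $\deh$ is completely positive, and the results of sections 3,
4 and 5 do not require it.
\end{remark}

\end{document}
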